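# The sum capacity of a dense random interference network to within a polylogarithmic gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson, Aldridge and Piechocki showed that ergodic interference alignment achieves the sum capacity of a dense random $K$-user Gaussian network up to an additive $o(K)$. For planar networks with Lipschitz attenuation we reduce this gap to $O(\log^2K)$. In every dimension we prove a central limit theorem for the sum capacity, both for Lipschitz attenuation and for singular power-law attenuation. We also show that their limit theorem holds almost surely with no assumption on the node distributions or the attenuation. The main tools are a three-user converse whose error is quadratic in the mismatch of the link strengths, and a distribution-free replacement for the matching argument.

## 1. Model and results

Let $\omega_i=(T_i,V_i)$, $i\ge1$, be independent transmitter–receiver pairs with product law $\mu=\mu_T\times\mu_V$. A measurable function $g\ge0$ gives the power gain $g_{ji}=g(T_j,V_i)$ from transmitter $j$ to receiver $i$. The gains do not change with time. At each channel use,
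$$Y_i=\sum_{j=1}^K\sqrt{g_{ji}}\,e^{\mathrm i\phi_{ji}}X_j+Z_i .$$
The inputs have power at most $1$ and the noises are standard complex Gaussian. The phases are uniform, independent across links and times, and known to all terminals. This is the phase-fading channel of [1–3]. Write $C_\Sigma$ for its sum capacity in nats, and put
$$S(x)=\tfrac12\log(1+2x),\qquad s=S\circ g,\qquad s_{ji}=S(g_{ji}),\qquad s_i=s_{ii}.$$

### Previous results

Nazer, Gastpar, Jafar and Vishwanath [4] proved that the rates $s_1,\dots,s_K$ are simultaneously achievable, whatever the cross gains. Thus
$$\Gamma_K:=C_\Sigma-\sum_{i=1}^Ks_i\ \ge\ 0 .$$
The following converses are known.

* Jafar [3] proved that $\Gamma_K/K\to0$ in probability when all direct gains equal a constant $P$ and the cross gains are i.i.d. with $P$ in their support.
* Johnson, Aldridge and Piechocki [1, Theorem 1.5] proved that $C_\Sigma/K\to\mathbb Es_1$ in probability for uniform nodes in a bounded region with smooth boundary. They take $g(t,v)=f(|t-v|)$, with $f$ continuous, decreasing and bounded by a negative power of the distance. In the plane their proof allows order $K^{14/15}$ users to go unmatched.
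* Aldridge, Johnson and Piechocki [2] give the same conclusion for non-uniform nodes, assuming power bounds on $f$ and on $\mathbb P(|T-V|\le r)$. They ask for which networks the limit exists.
* For arbitrary planar placements, Niesen [5] determines capacity regions up to a multiplicative factor $O(\log K)$.

To my knowledge, $\Gamma_K=o(K)$ in probability is the best published statement for the random spatial model.

### New results

Below, "w.h.p." means with probability $1-O(K^{-3})$. By Borel–Cantelli, such a statement holds almost surely for all large $K$.

A *spatial network* has $g(t,v)=f(|t-v|)$ with $f$ nonincreasing, and $\mu_T,\mu_V$ have densities bounded above and below by positive constants on a bounded open set $\mathcal D\subset\mathbb R^D$. We require the John condition:

> **(J)** There are $o\in\mathcal D$ and $c>0$ such that each $z\in\overline{\mathcal D}$ is joined to $o$ by a curve, every point $y$ of which satisfies $B(y,c|y-z|)\subset\mathcal D$.

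Convex domains and connected Lipschitz domains satisfy (J).

**Theorem 1.** *In a spatial network with $f$ Lipschitz, for example $f(d)=\min(1,d^{-\nu})$, w.h.p.*
$$\Gamma_K=\begin{cases}O(\log K),&D=1,\\ O(\log^2K),&D=2,\\ O\big(K^{1/2-1/D}(\log K)^{1/2+1/D}\big),&D\ge3.\end{cases}$$

**Theorem 2.** *In a spatial network with $f(d)=\kappa d^{-\nu}$, where $\kappa,\nu>0$, w.h.p.*
$$\Gamma_K=O(K^{1/2-\lambda}\log K),\qquad \lambda=\min(1/60,\,1/D).$$

In both cases $\Gamma_K=o(\sqrt K)$ almost surely, and the $s_i$ are i.i.d. with finite variance $\sigma^2$. The classical limit theorems therefore give the second-order behaviour of the capacity.

**Corollary.** *Under the hypotheses of Theorem 1 or Theorem 2,*
$$\frac{C_\Sigma-K\,\mathbb Es_1}{\sqrt K}\ \Rightarrow\ N(0,\sigma^2),\qquad \limsup_{K\to\infty}\frac{C_\Sigma-K\,\mathbb Es_1}{\sqrt{2K\log\log K}}=\sigma\quad\text{a.s.}$$

Theorems 1 and 2 assume more about $f$ and $\mathcal D$ than [1] does. The next theorem needs no such assumptions and contains the main theorems of [1] and [2].

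**Theorem 3.** *There are absolute constants $C,K_0$ with the following property. For all $\mu_T,\mu_V,g$, all $K\ge K_0$ and all $M>0$, with probability at least $1-2K^{-3}$,*
$$\Gamma_K\le CM\sqrt{K\log K}+\sum_{i=1}^K s_i\mathbf 1\{s_i\ge M\}.$$
*Consequently $C_\Sigma/K\to\mathbb Es_1\in[0,\infty]$ almost surely. Under the hypotheses of [1] or [2], w.h.p. $\Gamma_K=O(\sqrt K\log^{3/2}K)$.*

In Jafar's model the gap for the entire network tends to zero, under a mild density condition.

**Theorem 4.** *Suppose that all direct gains equal $P$, and that the cross gains are i.i.d. with $\mathbb P(P-\delta\le g_{12}\le P)\ge c\delta$ for some $c>0$ and all small $\delta$. Then w.h.p. $\Gamma_K=O(K^{-1}\log^2K)$.*

I do not claim that these bounds on $\Gamma_K$ are optimal.

**Credit for methods.** The use of cross links whose strength is close to that of the direct links is Jafar's bottleneck idea [3]. We use the I-MMSE identity [6], which has previously been applied to interference channels, for example in [7]. Section 3 combines a greedy selection in the style of Kleitman and Winston [8] with a Solyanik-type estimate for iterated maximal functions (see [9]). The use of Talagrand's inequality [10] in an interference converse follows Polyanskiy and Wu [11].

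**Conventions.** Throughout, $K$ is large, $x^\pm=\max(\pm x,0)$, and $c,C$ are positive constants independent of $K$. Set
$$m=4\cdot10^5\,\frac{\log K}{K},\qquad p=\sqrt m .$$
If $\xi_1,\dots,\xi_K$ are i.i.d. in $[0,B]$, then $\mathbb Ee^{\xi_1/B}\le e^{2\mathbb E\xi_1/B}$. Hence, with probability at least $1-K^{-3}$,
$$\sum_i\xi_i\le2K\,\mathbb E\xi_1+3B\log K.\tag{1}$$

## 2. A quadratic three-user converse

Fix the gains and a block length $n$, and let $\Phi$ denote all the phases. Consider inputs $X_1,\dots,X_K\in\mathbb C^n$ that are independent given $\Phi$ and satisfy $\mathbb E\|X_j\|^2\le n$. Put
$$R_i=\tfrac1nI(X_i;Y_i\mid\Phi),\qquad y_i=R_i-s_i .$$
By Fano's inequality, $\Gamma_K\le\sup\sum_iy_i$, where the supremum is over all $n$ and all such inputs. The random events used later do not depend on $n$ or on the inputs, so it suffices to bound $\sum_i y_i$.

Subtracting conditional means, we may assume $\mathbb E[X_j\mid\Phi]=0$. Let $A_{ji}=\sqrt{g_{ji}}\,\Theta_{ji}X_j$, where $\Theta_{ji}$ is the diagonal unitary matrix of phase factors. With $Z$ an independent standard complex Gaussian vector, define
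$$F(A)=\tfrac1nI(A;A+Z\mid\Phi).$$
This is unchanged when $A$ is multiplied by a unitary matrix depending on $\Phi$. If $A$ and $B$ are independent given $\Phi$, then
$$F(A+B)-F(B)=\tfrac1nI(A;A+B+Z\mid\Phi)\le F(A).\tag{2}$$
Let $E$ be a set of users with $i\notin E$. Revealing to receiver $i$ all interfering inputs outside $E$ gives
$$R_i\le F\Big(A_{ii}+\sum_{j\in E}A_{ji}\Big)-F\Big(\sum_{j\in E}A_{ji}\Big).\tag{3}$$

The I-MMSE identity [6] says that $\frac d{d\gamma}F(\sqrt\gamma A)$ is $1/n$ times the minimum mean square error in estimating $A$ from $(\sqrt\gamma A+Z,\Phi)$. This derivative is therefore nonincreasing in $\gamma$. Comparison with a linear estimator gives
$$0\le\frac d{d\gamma}F(\sqrt\gamma A)\le\frac W{1+\gamma W}\qquad\text{whenever }\mathbb E\|A\|^2\le nW.\tag{4}$$

Let $F_j(\gamma)=F(\sqrt\gamma X_j)$, and define $e_j$ on $[0,\infty)$ by
$$e_j(S(\gamma))=F_j(\gamma)-S(\gamma).$$
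Then $e_j(0)=0$. At $u=S(\gamma)$ we have $1+e_j'(u)=e^{2u}F_j'(\gamma)\in[0,2]$, so $|e_j'|\le1$. Since $F_j'$ is nonincreasing, for $u_1<u_2$ we have
$$e_j'(u_2)-e_j'(u_1)\le2\big(1-e^{-2(u_2-u_1)}\big)\le4(u_2-u_1).$$
It follows that
$$e_j(u+z)\le e_j(u)+z\,e_j'(u)+2z^2\qquad(u\ge0,\ u+z\ge0).\tag{5}$$
Also, (3) with $E=\emptyset$ gives
$$y_j\le e_j(s_j)\le s_j.\tag{6}$$

For $j\ne i$, define the two mismatches of the link from $j$ to $i$:
$$\varepsilon_{ji}=s_j-s_{ji},\qquad \zeta_{ji}=|s_i-s_{ji}|.$$

**Lemma 5.** *For $j\ne i$ and $0\le\theta\le1$,*
$$y_i\le e_i(S(\theta g_{ii}))+e_j(S(\theta g_{ji}))-e_j(s_{ji})+\log\cosh\zeta_{ji}.\tag{7}$$

*Proof.* Put $W=g_{ii}+g_{ji}$. Integrating (4) from $\theta$ to $1$ and then using (2),
$$F(A_{ii}+A_{ji})\le F_i(\theta g_{ii})+F_j(\theta g_{ji})+\log\frac{1+W}{1+\theta W}.$$
For $a,b\ge0$ we have the identity
$$\log(1+a+b)=S(a)+S(b)+\log\cosh\big(S(a)-S(b)\big).$$
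So $\log(1+W)=s_i+s_{ji}+\log\cosh\zeta_{ji}$, and $\log(1+\theta W)\ge S(\theta g_{ii})+S(\theta g_{ji})$. Substitute these into $R_i\le F(A_{ii}+A_{ji})-F_j(g_{ji})$, which is a case of (3). ∎

Taking $\theta=0$ and adding (6) gives
$$y_i+y_j\le e_j(s_j)-e_j(s_{ji})+\log\cosh\zeta_{ji}\le|\varepsilon_{ji}|+\zeta_{ji}.\tag{8}$$
This is a form of the usual bottleneck bound, and its error is linear. The key observation is that, of two consecutive weak links, at least one has only quadratic error.

**Lemma 6.** *Let $k\ne j$ and $i\ne j$, and suppose that $\varepsilon_{kj}\ge0$ and $\varepsilon_{ji}\ge0$. Then at least one of the following holds:*
$$y_k+y_j\le2\varepsilon_{kj}^2+\tfrac12\zeta_{kj}^2,$$
$$y_j+y_i\le2(\varepsilon_{ji}+\zeta_{kj})^2+\tfrac12\zeta_{kj}^2+\tfrac12\zeta_{ji}^2 .$$

*Proof.* We use $\log\cosh z\le z^2/2$.

Suppose first that $e_k'(s_{kj})\le0$. Then (5) gives $e_k(s_k)-e_k(s_{kj})\le2\varepsilon_{kj}^2$, and the first inequality of (8) yields the first alternative.

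Suppose instead that $e_k'(s_{kj})>0$. Since $\varepsilon_{ji}\ge0$, there is $\theta\in[0,1]$ with $\theta g_{jj}=g_{ji}$. Put $z=s_{kj}-S(\theta g_{kj})\ge0$. Then
$$z-\varepsilon_{ji}=\big[S(g_{kj})-S(g_{jj})\big]-\big[S(\theta g_{kj})-S(\theta g_{jj})\big].$$
The second bracket lies between $0$ and the first, because $(1+2\theta a)/(1+2\theta b)$ is monotone in $\theta$. Hence $z\le\varepsilon_{ji}+\zeta_{kj}$.

By (5), $e_k(s_{kj}-z)-e_k(s_{kj})\le2z^2$. Lemma 5 for the link from $k$ to $j$, with this $\theta$, therefore gives
$$y_j\le e_j(s_{ji})+2z^2+\tfrac12\zeta_{kj}^2 .$$
Lemma 5 for the link from $j$ to $i$, with $\theta=0$, gives
$$y_i\le-e_j(s_{ji})+\tfrac12\zeta_{ji}^2.$$
Adding these proves the second alternative. ∎

## 3. From local inequalities to the sum rate

Which alternative of Lemma 6 holds depends on the code, so we cannot fix a matching of users in advance. We prove instead that users with positive excess rate are always outnumbered by users with an equally large deficit.

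A pair of *rank functions* is a pair of measurable maps $\alpha(t,v),\beta(t,v)\in[0,1]$ such that $\alpha(t,V)$ is uniform for every $t$, and $\beta(T,v)$ is uniform for every $v$. All intervals in this section are closed subintervals of $[0,1]$ of positive length.

A *row fan* at $\omega=(t,v)$ is a measurable set
$$\{(t',v'):\ \alpha(t,v')\in J,\ \ \beta(t',v')\in J_{v'}\},$$
where $J\ni\alpha(t,v)$ and $J_{v'}\ni\beta(t,v')$ are intervals with $|J|\,|J_{v'}|\ge m$. Symmetrically, a *column fan* at $\omega$ is a measurable set
$$\{(t',v'):\ \beta(t',v)\in J,\ \ \alpha(t',v')\in J_{t'}\},$$
where $J\ni\beta(t,v)$, $J_{t'}\ni\alpha(t',v)$ and $|J|\,|J_{t'}|\ge m$.

Fix a measurable rule that assigns at most two fans to each $\omega$. Given the sample, call $x\in\mathbb R^K$ *admissible* if, for each $j$ with $x_j>0$, some fan $\mathcal N$ assigned to $\omega_j$ satisfies
$$x_i\le-x_j\quad\text{for all }i\ne j\text{ with }\omega_i\in\mathcal N .$$

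**Lemma 7.** *With probability at least $1-K^{-3}$, every admissible $x$ satisfies*
$$\sum_ix_i\le-\tfrac12\sum_ix_i^- .$$

*Proof.* Put $\eta=1/100$, so that $\eta^2m=40\log K/K$.

**Step 1: an enlargement.** Let $U$ be a measurable set of pairs. Call an interval $J$ *full at $t$* if
$$\mu_V\{v:\ \alpha(t,v)\in J,\ (t,v)\notin U\}<\eta|J|.$$
Let $\mathsf RU$ consist of $U$ together with all $(t,v)$ for which $\alpha(t,v)$ lies in an interval that is full at $t$. Every full interval is contained in one with rational endpoints, so $\mathsf RU$ is measurable.

In a full interval, the mass outside $U$ is at most $\eta/(1-\eta)$ times the mass inside $U$. Any finite family of intervals has a subfamily with the same union that covers each point at most twice. Summing over such a subfamily, passing to the countable union and integrating over $t$, we get
$$\mu(\mathsf RU)\le\Big(1+\frac{2\eta}{1-\eta}\Big)\mu(U)=\frac{101}{99}\,\mu(U).$$

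Define $\mathsf C$ in the same way, using $\beta$ with $v$ fixed. Both operations are monotone and enlarge sets. So $U^*=\mathsf{RCR}\,U$ contains $\mathsf{RC}\,U$ and $\mathsf{CR}\,U$. Since $(101/99)^3<13/12$,
$$\mu(U^*\setminus U)\le\mu(U)/12.\tag{9}$$

We claim that every fan $\mathcal N$ at a point $\omega=(t,v)\notin U^*$ satisfies
$$\mu(\mathcal N\setminus U)\ge\eta^2m.\tag{10}$$
Consider a row fan. Since $\omega\notin\mathsf{RC}\,U$, the set of $v'$ with $\alpha(t,v')\in J$ and $(t,v')\notin\mathsf CU$ has mass at least $\eta|J|$. For each such $v'$, the set of $t'$ with $\beta(t',v')\in J_{v'}$ and $(t',v')\notin U$ has mass at least $\eta|J_{v'}|\ge\eta m/|J|$. Fubini's theorem gives (10). Column fans are symmetric.

**Step 2: a union bound.** Fix a set $E$ of $k\ge1$ users, and for each of them a choice of its first or second fan. Condition on $(\omega_j)_{j\in E}$. Suppose that the chosen fans exist and that their union $U$ has $\mu(U)\ge k\eta^2m$. This forces $k\le K/2$.

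Let $n_1$ and $n_2$ count the users outside $E$ that lie in $U$ and in $U^*\setminus U$, respectively. By Markov's inequality and (9),
$$\begin{aligned}\mathbb P\big(2(k+n_2)>n_1\big)&\le4^k\,\mathbb E\,2^{2n_2-n_1}\\&=4^k\big(1+3\mu(U^*\setminus U)-\tfrac12\mu(U)\big)^{K-k}\\&\le4^ke^{-K\mu(U)/8}\le4^kK^{-5k}.\end{aligned}$$
There are at most $(2K)^k$ choices of size $k$, and $\sum_{k\ge1}(8K^{-4})^k\le K^{-3}$. So with probability at least $1-K^{-3}$, every choice with $\mu(U)\ge k\eta^2m$ satisfies $2(k+n_2)\le n_1$. Assume that this event holds.

**Step 3: greedy selection.** Let $x$ be admissible and $\tau>0$. Put
$$\mathcal A=\{j:x_j>\tau\},\qquad \mathcal B=\{i:x_i<-\tau\}.$$
We show that $|\mathcal A|\le|\mathcal B|/2$, and may assume $\mathcal A\neq\emptyset$. Each $j\in\mathcal A$ has a fan $\mathcal N_j$ in which every other user belongs to $\mathcal B$.

Start with $E=\emptyset$ and $U=\emptyset$, noting that $\emptyset^*=\emptyset$. While some $j\in\mathcal A\setminus E$ has $\omega_j\notin U^*$, add $j$ to $E$ and replace $U$ by $U\cup\mathcal N_j$. At the end, $k=|E|\ge1$, and $\mu(U)\ge k\eta^2m$ by (10).

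Every user outside $E$ that lies in $U$ belongs to $\mathcal B$. Hence $|\mathcal B|\ge n_1$, and every user of $\mathcal A\setminus E$ lies in $U^*\setminus U$. Therefore
$$|\mathcal A|\le k+n_2\le n_1/2\le|\mathcal B|/2.$$
Integrating over $\tau>0$ gives $\sum x_i^+\le\frac12\sum x_i^-$, which is the assertion. ∎

We will also use two elementary bounds. For a bounded monotone function $Q$ on $\mathbb R$, write $\operatorname{osc}Q(a)=|Q(a+p)-Q(a-p)|$. Functions on $[0,1]$ are extended by their endpoint values. Fubini's theorem and Cauchy–Schwarz give
$$\int_0^1\operatorname{osc}Q\le2p\,(\sup Q-\inf Q),\qquad\int_0^1(\operatorname{osc}Q)^2\le4p^2\int (Q')^2,\tag{11}$$
where the second bound is for absolutely continuous $Q$.

## 4. Proof of Theorem 1

Put $\varphi=S\circ f$, which is nonincreasing and Lipschitz. Define
$$\psi=\begin{cases}p^2,&D=1,\\ p^2\log(1/p),&D=2,\\ p^{1+2/D},&D\ge3.\end{cases}$$
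We must show that $\Gamma_K=O(K\psi)$ w.h.p.

### Distance distributions

For $t\in\mathcal D$, let $H_t$ be the distribution function of $|t-V|$, and let $L=\max_{z\in\overline{\mathcal D}}|t-z|$. Note that $L\ge\frac12\operatorname{diam}\mathcal D$. The density satisfies
$$c\min(u,L-u)^{D-1}\le H_t'(u)\le Cu^{D-1}\qquad(0<u<L).\tag{12}$$
The upper bound is immediate. For the lower bound, use (J) to join $t$ to $o$, and $o$ to a point farthest from $t$. This path meets the sphere of radius $u$ about $t$ at some point $y$. By (J), the ball of radius $c\min(u,L-u)$ about $y$ lies in $\mathcal D$. It cuts from the sphere a cap of the required area.

Let $q_t:[0,1]\to[0,L]$ be the inverse of $H_t$. It is absolutely continuous. Uniformly in $t$, and for $0\le u\le L$,
$$H_t(u)\asymp u^D,\qquad|q_t(a)-q_t(a')|\le C|a-a'|^{1/D},\qquad\int_0^1(\operatorname{osc}q_t)^2\le C\psi.\tag{13}$$
The first two statements follow by integrating (12).

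For the third, put $\rho=p^{1/D}$ and let $\tilde q$ be $q_t$ clipped to $[\rho,L-\rho]$. The difference $q_t-\tilde q$ is monotone with total increase $2\rho$. By (11), the integral of its squared oscillation is at most $8p\rho^2\le C\psi$. By (11) and (12),
$$\int_0^1(\operatorname{osc}\tilde q)^2\le4p^2\int_\rho^{L-\rho}\frac{du}{H_t'(u)}\le Cp^2\int_\rho^Lu^{1-D}\,du\le C\psi .$$
This proves (13).

The same statements hold for the distribution function $H^v$ of $|T-v|$ and its inverse $q^v$. We take as rank functions
$$\alpha(t,v)=H_t(|t-v|),\qquad\beta(t,v)=H^v(|t-v|).$$
Both are comparable to $|t-v|^D$. Fix $c_1>0$ such that $\alpha\ge2c_1\beta$ everywhere.

### The fans

For $\omega=(t,v)$, write $\alpha=\alpha(\omega)$ and $\beta=\beta(\omega)$, and put
$$b=\min\{p,\ 1-\alpha,\ c_1\beta\},\qquad\ell=m/b.$$
For most $\omega$ we have $b=\ell=p$. Fix a constant $\ell_0\in(0,1/4]$, and call $\omega$ *regular* if $\ell\le\ell_0$. Irregular points receive no fan. A regular point receives two.

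* Its row fan has $J=[\alpha,\alpha+b]$ and $J_{v'}=[\beta(t,v')-\ell,\ \beta(t,v')+\ell]\cap[0,1]$.
* Its column fan has $J=[\beta,\beta+\ell]$ if $\beta\le\frac12$, and $J=[\beta-\ell,\beta]$ otherwise. It has $J_{t'}=[\alpha(t',v)-b,\ \alpha(t',v)]$.

The last interval lies in $[0,1]$, because $\beta(t',v)\in J\subset[\beta/2,1]$ implies $\alpha(t',v)\ge c_1\beta\ge b$.

For a large constant $C_1$, define
$$w(\omega)=\operatorname{osc}(\varphi\circ q_t)(\alpha)+\operatorname{osc}(\varphi\circ q^v)(\beta)+C_1\ell^{1/D}\,\mathbf 1\{\omega\text{ regular},\ b<p\},\tag{14}$$
and write $w_i=w(\omega_i)$.

Let $j$ be regular, let $i\ne j$ lie in its row fan, and let $k\ne j$ lie in its column fan. We claim that
$$0\le\varepsilon_{ji}\le w_j,\qquad0\le\varepsilon_{kj}\le w_k,\qquad\zeta_{kj}\le w_j,\qquad\zeta_{ji}\le\max(w_i,w_j).\tag{15}$$
The first two statements hold because $\alpha(T_j,V_i)-\alpha(\omega_j)$ and $\alpha(T_k,V_j)-\alpha(\omega_k)$ lie in $[0,p]$. For the last two, both $|\beta(T_k,V_j)-\beta(\omega_j)|$ and $|\beta(T_j,V_i)-\beta(\omega_i)|$ are at most $\ell(\omega_j)$. If $\ell(\omega_j)=p$, use the second term of (14), at $\omega_j$ and $\omega_i$ respectively. Otherwise use the Hölder bound in (13) and the third term of $w_j$.

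By Lemma 6 and (15), either $y_k+y_j\le9(w_k^2+w_j^2)$ or $y_j+y_i\le9(w_j^2+w_i^2)$. Put
$$x_i=y_i-\xi_i,\qquad\xi_i=9w_i^2+s_i\mathbf 1\{\omega_i\text{ irregular}\}.$$
Irregular users have $x_i\le0$, by (6). If $j$ is regular and some $k\ne j$ in its column fan has $x_k+x_j>0$, then every $i\neq j$ in its row fan has $x_j+x_i\le0$. Thus $x$ is admissible, and Lemma 7 gives $\Gamma_K\le\sum_i\xi_i$ w.h.p.

### The total cost

The variables $\xi_i$ are i.i.d. and bounded by a constant. By (13), the first two terms of (14) have mean square $O(\psi)$.

Since $\alpha$ and $\beta$ are uniform, $\mu(b<u)\le Cu$ for $u\le p$. So the irregular points have measure $O(m)$. The third term of (14) has mean square at most
$$C\sum_{\substack{u=p,\,p/2,\,p/4,\dots\\u\ge m}}u\,(m/u)^{2/D}\le C\psi .$$
Hence $\mathbb E\xi_1\le C\psi$. By (1), w.h.p. $\Gamma_K\le C(K\psi+\log K)=O(K\psi)$. ∎

## 5. Proof of Theorem 2

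With a singular power law, roughly $\sqrt K$ users have links so short that they are unlikely to have any bottleneck partner. We control such a user by means of two weaker users whose signals arrive at different power levels.

**Lemma 8.** *Let $A,B\in\mathbb C^n$ have finite second moments and be independent given $\Phi$. Suppose that the relative entropy of the conditional law of $B$ with respect to the law of $Z$, averaged over $\Phi$, is at most $n\Delta$. Then*
$$\tfrac1nI(A;A+B\mid\Phi)\ge F(A)-2\sqrt\Delta .$$

*Proof.* Fix a value of $\Phi$, and let $\mathrm{KL}$ be the relative entropy for that value. Talagrand's inequality [10], in the complex normalisation, gives a coupling of $B$ and $Z$ with $\mathbb E\|B-Z\|^2\le\mathrm{KL}$. Take this pair independent of $A$.

For $a>0$, put $G=Z-B+\sqrt a\,Z'$, where $Z'$ is a further independent standard Gaussian vector. Then
$$I(A;A+Z+\sqrt aZ')\le I(A;A+B)+I(A;G\mid A+B).$$
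Moreover,
$$I(A;G\mid A+B)\le I(A,B,Z;G)=I(Z-B;G)\le\mathrm{KL}/a .$$
Average over $\Phi$. By (4), $F(A/\sqrt{1+a})\ge F(A)-a$. So the total loss is at most $a+\Delta/a$, and we optimise over $a$. ∎

**Lemma 9.** *Let $i,j,k,r$ be distinct users, let $0<\delta\le1$, and define $P$ by $S(P)=s_i/2$. Suppose that*
$$g_{jj},\,g_{kk},\,g_{rr},\,g_{ki}\in[P,Pe^\delta],\qquad g_{kr}\in[Pe^{-\delta},P],\qquad g_{ji}\in[P(1+2P),\,P(1+2P)e^\delta],$$
*and that $P>0$. Then, for an absolute constant $C$,*
$$y_i^+\le C\sqrt\delta+\frac C{\sqrt\delta}\,\big(y_j^-+y_k^-+y_r^-\big).$$

*Proof.* By (4), $|F(\sqrt\gamma A)-F(A)|\le|\log\gamma|$. We use this repeatedly.

Put $N=1+g_{rr}+g_{kr}$ and $\Delta=\log N-F(A_{rr}+A_{kr})\ge0$. By (3), $R_r+R_k\le F(A_{rr}+A_{kr})+2\delta$. Also $\log N\le s_k+s_r+\delta$. Hence
$$\Delta\le3\delta+y_k^-+y_r^- .$$

Let $B=N^{-1/2}\Theta_{ki}\Theta_{kr}^{-1}(A_{kr}+A_{rr}+Z)$. Since $\mathbb E\|B\|^2\le n$, its averaged relative entropy with respect to the standard Gaussian law is at most $n\log(\pi e)-h(B\mid\Phi)=n\Delta$.

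Put $a=g_{ki}/g_{kr}\in[1,e^{2\delta}]$. Given $\Phi$, the vector $\sqrt{aN}\,B$ is distributed as $A_{ki}+Z$ plus an independent vector, and it is independent of $X_j$. By (2), data processing and Lemma 8,
$$\begin{aligned}F(A_{ji}+A_{ki})-F(A_{ki})&\ge\tfrac1nI\big(A_{ji};A_{ji}+\sqrt{aN}B\mid\Phi\big)\\&\ge F_j\Big(\frac{g_{ji}}{aN}\Big)-2\sqrt\Delta\ \ge\ R_j-C\delta-2\sqrt\Delta .\end{aligned}$$
Also $F(A_{ki})\ge R_k-\delta$.

The definition of $P$ says that $g_{ii}=P+P(1+2P)$. Therefore
$$F(A_{ii}+A_{ji}+A_{ki})\le\log(1+g_{ii}+g_{ji}+g_{ki})\le2s_i+\delta.$$
Now (3) gives $R_i\le2s_i-R_j-R_k+C\delta+2\sqrt\Delta$. Since $s_j+s_k\ge s_i$,
$$y_i\le y_j^-+y_k^-+C\delta+2\sqrt\Delta.$$
Finally, use $2\sqrt\Delta\le\sqrt\delta+\Delta/\sqrt\delta$. ∎

### Reduction to short links

Put $u_\pm=K^{-1/2\pm\lambda}$, and write $d=|t-v|$ for the length of $\omega=(t,v)$. Call $\omega$ *short* if $u_-\le d^D<u_+$.

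Use the ranks and fans of Section 4, but now call $\omega$ *regular* only if both $\ell\le\ell_0$ and $d^D\ge u_+$. Call $\omega$ *exceptional* if it is neither short nor regular. The exceptional points have measure $O(u_-+m)$.

We check that (15) still holds. We have $|\varphi'(d)|\le C/d$ and $p=o(u_+)$. Let $\omega$ be regular.

* If $b=p$, then $\ell=p$. Since $\alpha\asymp\beta\asymp d^D$, every point of either fan has $d^D\ge c_2u_+$, for a constant $c_2\in(0,1)$.
* If $b<p$, then necessarily $\alpha>1-p$. If $\ell_0$ is a small enough constant, all the direct and cross links occurring in (15) have length bounded below by a positive constant. On that range $\varphi$ is Lipschitz.

Define $w$ by (14) when $d^D\ge c_2u_+$, and put $w=0$ otherwise. The proof of (15) then applies unchanged.

For $a$ below a small constant, (12) gives $|(\varphi\circ q_t)'(a)|\le Cq_t(a)^{-D}\le C/a$. Away from zero, $\varphi$ is Lipschitz. So for $a\ge2p$,
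$$\operatorname{osc}(\varphi\circ q_t)(a)\le Cp/a+C\operatorname{osc}q_t(a),$$
and the same holds for $q^v$. Hence $w$ is bounded and $\mathbb Ew^2\le C(p^2/u_++\psi)$.

As in Section 4, the vector
$$x_i=y_i-9w_i^2-s_i\mathbf 1\{i\text{ exceptional}\}-y_i^+\mathbf 1\{i\text{ short}\}$$
is admissible. It satisfies $x_i^-\ge y_i^-$. Also $\max_is_i\le C\log K$ w.h.p., because $s_1$ has an exponential tail. Lemma 7 and (1) now give, w.h.p.,
$$\sum_iy_i\le CK^{1/2-\lambda}\log K+\sum_{i\text{ short}}y_i^+-\frac12\sum_iy_i^- .\tag{16}$$
Here we used $\lambda\le1/D$ to absorb the term $K\psi$.

### The short links

Take $\delta=K^{-4\lambda}$, and consider a short user $i$ of length $d$. In Lemma 9 we have $P\asymp d^{-\nu/2}$ and $P(1+2P)\asymp d^{-\nu}$.

Given one endpoint of a link, each of the six conditions of Lemma 9 confines the other endpoint to a shell of some radius $\rho$ and width comparable to $\delta\rho$. By (12), this shell has probability at least $c\delta\rho^D$. The radius is comparable to $d$ for the condition on $g_{ji}$, and to $\sqrt d$ for the other five.

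After conditioning on at most two users, each count below is binomial, up to an additive constant. Each stated bound is a positive power of $K$. Chernoff bounds and a union bound therefore show that the following hold simultaneously w.h.p.

1. There are at most $CKu_+$ short users.
2. For each short $i$, at least $N_1=cK\delta^2u_-^{3/2}$ users $j$ meet the conditions on $g_{ji}$ and $g_{jj}$.
3. For each short $i$, at least $N_2=cK\delta^2u_-$ users $k$ meet the conditions on $g_{ki}$ and $g_{kk}$. For each such $k$, at least $N_2$ users $r$ meet the conditions on $g_{kr}$ and $g_{rr}$.
4. Each transmitter has $O(Ku_+^2)$ receivers of short users within distance $Cu_+^{1/D}$, and $O(Ku_+^{3/2})$ within distance $Cu_+^{1/(2D)}$.

The candidates $j$ have their transmitters within distance $Cu_+^{1/D}$ of $V_i$. The candidates $k$ and $r$ have theirs within distance $Cu_+^{1/(2D)}$ of $V_i$.

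For each short $i$, choose $j(i)$, $k(i)$ and $r(i)$ in turn. Each is chosen to minimise $y^-$ among the candidates distinct from $i$ and from the earlier choices for this $i$. A minimum is at most an average, so items 2–4 give
$$\begin{aligned}\sum_{i\text{ short}}\big(y_{j(i)}^-+y_{k(i)}^-+y_{r(i)}^-\big)&\le C\Big(\frac{Ku_+^2}{N_1}+\frac{Ku_+^{3/2}}{N_2}\Big)\sum_iy_i^-\\&\le CK^{-1/4+23\lambda/2}\sum_iy_i^- .\end{aligned}$$
Lemma 9 and item 1 now yield
$$\sum_{i\text{ short}}y_i^+\le CK^{1/2-\lambda}+CK^{-1/4+27\lambda/2}\sum_iy_i^- .$$
Since $27\lambda/2\le9/40<1/4$, the last coefficient is below $1/2$ for large $K$. Substituting into (16) proves the theorem. ∎

## 6. Proof of Theorem 3

Let $Q_t$ and $Q^v$ be the quantile functions of $s(t,V)$ and $s(T,v)$. Attach an independent uniform label to each node, in order to break ties. Define
$$\alpha(t,v)=\mathbb P\big(s(t,V)<s(t,v)\big)+(\text{label of }v)\cdot\mathbb P\big(s(t,V)=s(t,v)\big),$$
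and define $\beta$ symmetrically. This is the standard distributional transform. It gives rank functions with $s(t,v)=Q_t(\alpha(t,v))=Q^v(\beta(t,v))$ for $\mu$-almost every $(t,v)$. Almost surely, these identities hold for all $K^2$ pairs $(T_j,V_i)$.

For either quantile function, let $\bar Q$ equal $\min(Q,M)$ on $(0,1)$, equal $0$ on $(-\infty,0]$, and equal $M$ on $[1,\infty)$. Put
$$w(\omega)=\operatorname{osc}\bar Q_t(\alpha)+\operatorname{osc}\bar Q^v(\beta).$$
Then $w\le2M$, and $\mathbb Ew\le4pM$ by (11).

Call $\omega$ *regular* if $\bar Q_t(\alpha+p)<M$. Almost every point with $s\ge M$ is irregular. The irregular points with $s<M$ have measure at most $p$. Assign to each regular $\omega=(t,v)$ the row fan
$$\{(t',v'):\ |\alpha(t,v')-\alpha(t,v)|\le p,\ \ |\beta(t',v')-\beta(t,v')|\le p\}.$$

Let $j$ be regular, and let $i\ne j$ lie in its fan. Then $s_j<M$ and $s_{ji}<M$, so
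$$|\varepsilon_{ji}|\le w_j,\qquad\zeta_{ji}\le w_i+(s_i-M)^+.$$
By (6) and (8), the vector $x_i=y_i-w_i-s_i\mathbf 1\{i\text{ irregular}\}$ is admissible.

Apply Lemma 7, and apply (1) to $\xi_i=w_i+M\mathbf 1\{i\text{ irregular},\ s_i<M\}$. With probability at least $1-2K^{-3}$,
$$\Gamma_K\le10KpM+9M\log K+\sum_is_i\mathbf 1\{s_i\ge M\}.$$
This is the stated inequality.

Suppose that $\mathbb Es_1<\infty$. For each fixed $M$, Borel–Cantelli and the strong law give
$$\limsup_{K\to\infty}\Gamma_K/K\le\mathbb E[s_1\mathbf 1\{s_1\ge M\}]\quad\text{a.s.}$$
Letting $M\to\infty$ along the integers proves that $C_\Sigma/K\to\mathbb Es_1$ almost surely. If $\mathbb Es_1=\infty$, the conclusion follows from $\Gamma_K\ge0$.

Under the hypotheses of [1] or [2], the power bounds on $f$ and on $\mathbb P(|T-V|\le r)$ give $\mathbb P(s_1\ge u)\le Ce^{-cu}$. Take $M$ to be a large multiple of $\log K$. The last sum then vanishes w.h.p., and $\Gamma_K=O(\sqrt K\log^{3/2}K)$. ∎

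## 7. Proof of Theorem 4

Let $\delta=40\log K/(cK)$, with $c$ as in the statement. Draw an arc from $j$ to $i\ne j$ when $P-\delta\le g_{ji}\le P$. The arcs are independent, and each has probability at least $40\log K/K$. On an arc, $0\le\varepsilon_{ji}=\zeta_{ji}\le\delta$.

Put $x_i=y_i-5\delta^2$. By Lemma 6, each $j$ satisfies $x_i\le-x_j$ either for all its in-neighbours $i$ or for all its out-neighbours $i$.

Suppose that $\sum_i x_i>0$. Then for some $\tau>0$ the set $\mathcal A=\{j:x_j>\tau\}$ is larger than $\mathcal B=\{i:x_i<-\tau\}$. At least half of $\mathcal A$ uses the same direction. So there is a set of $k\ge1$ users all of whose neighbours in that direction lie in $\mathcal B$, where $|\mathcal B|<\min(2k,K/2)$.

This requires at least $k(K/2-1)\ge kK/4$ specified arcs to be absent. The probability that any such pair of sets exists is at most
$$\sum_{k\ge1}2K^k(K+1)^{2k}K^{-10k}=O(K^{-7}).$$
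Thus w.h.p. $\Gamma_K\le5K\delta^2=O(K^{-1}\log^2K)$. ∎
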